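# Exact Bounds on Memory in the Kramers–Moyal Description of the Turbulence Cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the longitudinal velocity increments of a homogeneous and isotropic flow with second-order structure function $S(x)\propto x^\zeta$, $0<\zeta<1$, are not Markovian in scale, however widely the scales are separated. When the increment at a scale $r$ is known, the scales above $R$ still shift the conditional mean of the increment at $a\le r/2$ by at least a constant times $S(a)/\sqrt{S(R)}$. This holds on a positive fraction of all octaves of $R$, and the exponent is sharp. No closure, Gaussian statistics or ergodicity is assumed. The Kramers–Moyal equation for the conditional probability density, obtained from Yakhot's model by Davoudi and Rahimi Tabar, can hold only in the Burgers limit.

---

How the longitudinal velocity increments $U_r=u(r)-u(0)$ at different separations depend on one another is a basic question about the turbulent cascade, and Kolmogorov's scaling laws [1] leave it open. Friedrich and Peinke [2] proposed from jet data that $U_r$ is a Markov process in $r$ governed by a Fokker–Planck operator. Davoudi and Rahimi Tabar [3] gave this proposal a theoretical basis. They took Yakhot's equation [4] for the probability density function (PDF) of $U_r$, which extends Polyakov's theory of Burgers turbulence [5], and put it in Kramers–Moyal (KM) form. They concluded that the conditional PDF obeys the same equation, and they found the higher KM coefficients to be small. Markov representations of the standard intermittency models have since been classified [6] and related to the fusion rules [7], with the Markov property taken as a hypothesis.

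Experiments support this hypothesis for steps above a Markov–Einstein length close to the Taylor microscale [8]. Versions that add the dissipation or the transverse increment to the state are also in use [9]. Recently Ju [10] found in simulation data that memory is detectable up to a logarithmic scale separation of 3.2–3.6.

The exact results closest to ours concern special cases. Waechter, Kouzmitchev and Peinke [11] showed that the increments of Gaussian white noise violate the Chapman–Kolmogorov equation, and in turbulence data they saw a related effect only near the integral scale. Benzi et al. [12] showed that homogeneity spoils some predictions of multiplicative cascades. McCauley et al. [13] stressed that fractional Brownian motion and a Markov process can share their one-point PDFs.

In this paper we bound the memory of the cascade from below for every homogeneous and isotropic field. We first derive a sum rule for the defect in the Chapman–Kolmogorov equation and evaluate the defect exactly in three situations. We then prove our main result, eqs. (20) and (21): the memory of scales above $R$ cannot decay faster than $R^{-\zeta/2}$. We show that this rate is attained. Finally we determine which conclusions of [3] remain valid.

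We begin with a statistically homogeneous and isotropic solution of the Navier–Stokes equations,

$$
{\bf v}_t+({\bf v}\cdot\nabla){\bf v}=\nu\nabla^2{\bf v}-\nabla p+{\bf f},\qquad \nabla\cdot{\bf v}=0, \tag{1}
$$

observed at one time along the $x_1$-axis, and we put $u=v_1$. To cover the enlarged states of [9], let $w(x)$ be a vector whose first component is $u(x)$. It may be $u$ alone, or it may also contain $v_2(x)$ and the integrated dissipation $\int_0^x\epsilon\,dx'$. The state of the cascade at scale $r$ is $X_r=w(r)-w(0)$.

From (1) we use only the symmetries. For every $y$, the joint law of the differences of $w$ is invariant under

$$
w(x)\to w(x+y),\qquad w(x)\to -w(y-x). \tag{2}
$$

The second map is a rotation by $\pi$ about an axis parallel to $x_3$ through the point $y/2$. It is compatible with skewness and with the four-fifths law.

We write $\|Y\|=\langle Y^2\rangle^{1/2}$ and assume that $S(x)=\langle U_x^2\rangle=S(-x)$ is finite. Homogeneity gives

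$$
\langle U_xU_y\rangle=\tfrac12\,[S(x)+S(y)-S(x-y)]. \tag{3}
$$

By *scaling* we mean that $S(x)=Kx^\zeta$, with $K>0$ and $0<\zeta<1$, on the separations involved.

Yakhot's equation for the PDF $P(U,r)$ is

$$
\Big(B-\frac{\partial}{\partial U}U\Big)\frac{\partial P}{\partial r}
=-\frac Ar\frac{\partial}{\partial U}UP+\frac{u_{rms}}{L}\frac{\partial^2}{\partial U^2}UP,
\qquad A=\frac{3+B}{3}, \tag{4}
$$

with exponents $\zeta_n=An/(n+B)$. Since $\langle U_r\rangle=0$ in a homogeneous flow, its second moment is exactly $Kr^{\zeta_2}$, and $\zeta_2<1$ for all $B>0$. Inverting the operator on the left gives [3]

$$
-\frac{\partial P}{\partial r}=\sum_{n\ge1}\Big(-\frac{\partial}{\partial U}\Big)^n\big(D^{(n)}P\big),\qquad D^{(1)}=-\zeta_1\frac Ur . \tag{5}
$$

In [3] the propagator of (5) is identified with the conditional PDF of the flow. This is an additional assumption, because (4) involves only one scale at a time. Like every Markov description, it implies the Chapman–Kolmogorov equation

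$$
P(X_a|X_R)=\int P(X_a|X_r)\,P(X_r|X_R)\,dX_r,\qquad a<r<R. \tag{6}
$$

To test (6), fix $0<a<r$ and define, for every real $x$,

$$
F=U_a-\langle U_a|X_r\rangle,\qquad \Delta(x)=\langle F\,U_x\rangle . \tag{7}
$$

Then $\Delta(R)$ is the true value of $\langle U_aU_R\rangle$ minus the value computed from the right side of (6). Thus (6) requires $\Delta(R)=0$.

Let ${\cal P}_R$ denote the collection of all $X_s$ with $R\le s\le L$, where the upper scale $L$ may be infinite. For $R\ge r$ we define the *memory*

$$
M(R)=\big\|\langle U_a|X_r,{\cal P}_R\rangle-\langle U_a|X_r\rangle\big\|
=\big\|\langle F|X_r,{\cal P}_R\rangle\big\| . \tag{8}
$$

It vanishes if the state at $r$ screens the scale $a$ from the scales above $R$. Conditional averaging is an orthogonal projection. Hence $M$ is nonincreasing in $R$, $M\le\|F\|\le\sqrt{S(a)}$, and

$$
|\langle FZ\rangle|\le M(R)\,\|Z\|\quad\text{for every function }Z\text{ of }{\cal P}_R . \tag{9}
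$$

Now apply the second map in (2) with $y=r$. It leaves $X_r$ unchanged and sends $U_x$ to $U_r-U_{r-x}$. The combination $T=U_x+U_{r-x}-U_r$ therefore changes sign, and

$$
\langle U_x+U_{r-x}-U_r\,|\,X_r\rangle=0 . \tag{10}
$$

It follows that $\langle FT\rangle=\langle U_aT\rangle$. Using $\langle FU_r\rangle=0$ and (3), we obtain the sum rule

$$
\Delta(x)+\Delta(r-x)=2\gamma-e(x), \tag{11}
$$

where

$$
\begin{aligned}
\gamma&=\tfrac14\,[S(a)+S(r-a)-S(r)],\\
e(x)&=\tfrac12\,[S(x-r+a)-S(x-r)-S(x)+S(x-a)].
\end{aligned} \tag{12}
$$

The unknown and generally nonlinear function $\langle U_a|X_r\rangle$ does not appear on the right side of (11). Under scaling $\gamma>0$. For $r\ge2a$, concavity gives $\gamma\ge\frac14(2-2^\zeta)S(a)$, and $\gamma/S(a)\to1/4$ as $r/a\to\infty$. Thus $\gamma$ does not become small when $a$ and $r$ are widely separated.

In three situations the defect itself can be found. The first is $r=2a$. Setting $x=a$ in (10) gives

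$$
\langle U_a|X_{2a}\rangle=\tfrac12U_{2a}, \tag{13}
$$

and then (3) gives

$$
\Delta(R)=\gamma+\tfrac14\,[S(R)-2S(R-a)+S(R-2a)]. \tag{14}
$$

This vanishes at $R=2a$. Under scaling it increases strictly to $\gamma$, because $S'$ is strictly convex. *The Chapman–Kolmogorov equation therefore fails at $(a,2a,R)$ for every $R>2a$ in the scaling range.* In particular $\Delta(3a)=\frac14(3^\zeta-3\cdot2^\zeta+3)S(a)$. The relative defect does not depend on the step $a$, so no Markov–Einstein length removes it.

The second situation is a linear conditional mean, $\langle U_a|X_r\rangle=\beta U_r$, as produced by any drift proportional to $U$. Necessarily $\beta=\langle U_aU_r\rangle/S(r)$. Under scaling, (3) gives $\langle U_bU_R\rangle\to S(b)/2$ for fixed $b$ and $R\to\infty$. Therefore $\Delta(R)\to\frac12S(a)-\frac12\langle U_aU_r\rangle=\gamma$, whatever the ratio $r/a$.

The third situation needs neither scaling nor linearity, but it uses arbitrarily large separations, so we put $L=\infty$ in (8). Suppose that (2) also holds jointly with the values of $u$, and that $u$ is mean-square continuous with $\|u\|\le u_{rms}$.

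By the mean ergodic theorem, the spatial averages of $u$ to the right and to the left converge to the same variable $\bar u$. It is the orthogonal projection of $u(0)$ on the translation-invariant variables. Hence $Z=\bar u-u(0)$, the average of $U_s$ over large $s$, is a function of every ${\cal P}_R$. It satisfies $\|Z\|\le u_{rms}$ and $\langle U_aZ\rangle=S(a)/2$.

The variable $Z-U_r/2=\bar u-[u(0)+u(r)]/2$ changes sign under the rotation, so $\langle Z|X_r\rangle=U_r/2$. Therefore $\langle FZ\rangle=\gamma$, and with (9),

$$
\lim_{Y\to\infty}\frac1Y\int_0^Y\Delta(s)\,ds=\gamma,\qquad M(R)\ge\frac{|\gamma|}{u_{rms}}\quad\text{for all }R\ge r . \tag{15}
$$

This holds at any Reynolds number. For inertial scales $a\ll r$, the true large-$R$ average of $\langle U_aU_R\rangle$ is $S(a)/2$, whereas (6) predicts $S(a)/4$. The factor of two found for Gaussian white noise in [11] is thus universal.

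We turn to the general case, in which $r/a$ is arbitrary, the conditional mean is unknown, and only scales below $L$ are used. The sum rule alone allows $\Delta(x)$ to vanish for large positive $x$, provided that $\Delta(r-x)\approx2\gamma$. We shall show that the translates of $F$ must then be correlated over long distances, which is again memory. We assume only that $S$ is nondecreasing and concave on $[r-a,L]$.

Let $F_j$ be the variable $F$ computed from the translated field $w(x+jr)$. It is a function of $X_{jr}$, $X_{jr+a}$ and $X_{(j+1)r}$. For $nr\le L$ define

$$
\Phi_n=\sum_{j=0}^{n-1}F_j,\qquad G_n=\sum_{i=1}^nM(ir),\qquad Q_n=\frac{\|\Phi_n\|+2G_n}{n}.
$$

We first bound $Q_n$ from below. By homogeneity, $\langle F_jU_{nr}\rangle=\Delta((n-j)r)-\Delta(-jr)$. We sum over $j$ and eliminate the nonpositive arguments with (11). This gives

$$
2n\gamma-\sum_{i=1}^ne(ir)=2\sum_{i=1}^n\Delta(ir)-\langle\Phi_nU_{nr}\rangle . \tag{16}
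$$

Put $p_i=S(ir+a)-S(ir)$ and $q_i=S(ir)-S(ir-a)$, so that $2e(ir)=p_{i-1}-q_i$. Concavity gives $p_i\le q_i$ for $1\le i<n$, and monotonicity gives $q_n\ge0$. Hence $\sum_ie(ir)\le p_0/2=S(a)/2$.

On the right side of (16), eq. (9) gives $|\Delta(ir)|\le M(ir)\sqrt{S(nr)}$, and the last term is at most $\|\Phi_n\|\sqrt{S(nr)}$ in modulus. Therefore

$$
Q_n\ge\frac{2\gamma_n}{\sqrt{S(nr)}},\qquad \gamma_n=\gamma-\frac{S(a)}{4n}. \tag{17}
$$

For the upper bound we adapt the doubling argument of Maxwell and Woodroofe and of Peligrad and Utev for stationary sums [14]. Let $2nr\le L$ and $0\le j<n$. Translating by $-jr$,

$$
\langle F_j(\Phi_{2n}-\Phi_n)\rangle=\Big\langle F\sum_{i=n-j}^{2n-1-j}F_i\Big\rangle\le M((n-j)r)\,\|\Phi_n\| .
$$

The inequality is (9), since the inner sum is a function of ${\cal P}_{(n-j)r}$ with norm $\|\Phi_n\|$. Summing over $j$,

$$
\|\Phi_{2n}\|^2\le2\|\Phi_n\|^2+2\|\Phi_n\|G_n\le\Big(\sqrt2\,\|\Phi_n\|+\frac{G_n}{\sqrt2}\Big)^2 . \tag{18}
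$$

Because $M$ is nonincreasing, $G_{2n}\le G_n+nM(nr)\le2G_n$. Also $\|\Phi_{2n}\|\le2\|\Phi_n\|$. Using $2+1/\sqrt2<2\sqrt2$, we find

$$
Q_{2n}\le\frac{Q_n}{\sqrt2}+M(nr),\qquad Q_{2n}\le Q_n,\qquad Q_1\le3\sqrt{S(a)} . \tag{19}
$$

Without memory $Q_n$ would thus decay at least as fast as $n^{-1/2}$, while under scaling (17) forbids any decay faster than $n^{-\zeta/2}$.

To make this quantitative, fix $0<\theta<2-\sqrt2$ and put

$$
\omega=1-2\log_2\big(1+\theta/\sqrt2\big)>0 .
$$

Call the octave $n=2^l$ *quiet* if $M(nr)\le\theta\gamma_n/\sqrt{S(nr)}$. On a quiet octave (17) gives $M(nr)\le\theta Q_n/2$, so (19) gives $Q_{2n}\le2^{-\omega/2}Q_n$. On the other octaves $Q$ does not increase. If $N$ of the octaves $l=0,\dots,k-1$ are quiet, then $Q_{2^k}\le3\sqrt{S(a)}\,2^{-\omega N/2}$. Comparing this with (17) proves our main result:

> *Let $w$ have the symmetries (2), and let $S$ be nondecreasing and concave on $[r-a,L]$. If $2^kr\le L$ and $\gamma_{2^k}>0$, the number $N$ of quiet octaves below $2^kr$ satisfies*
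> $$
> \omega N\le\log_2\frac{9\,S(a)\,S(2^kr)}{4\,\gamma_{2^k}^2}. \tag{20}
> $$

Under scaling, (20) gives $N\le(\zeta/\omega)k+C$, where $C$ depends only on $\zeta$, $\theta$ and $r/a$. We have $\omega>\zeta$ precisely when $\theta<2^{1-\zeta/2}-\sqrt2$. For such $\theta$, a fraction of at least $1-\zeta/\omega-C/k$ of the octaves is not quiet. Since $\gamma_n\to\gamma$, we conclude:

> *If the scaling range is unbounded, then for all $0<a<r$,*
> $$
> \limsup_{R\to\infty}\,M(R)\sqrt{S(R)}\;\ge\;\big(2^{1-\zeta/2}-\sqrt2\big)\,\frac{S(a)+S(r-a)-S(r)}{4}\;>\;0 . \tag{21}
> $$

For $\zeta=2/3$ the prefactor is $0.173$. For comparison, the linear regression of $U_a$ on $U_R$, with no conditioning, has root-mean-square size asymptotic to $S(a)/(2\sqrt{S(R)})$. For $r\ge2a$, eq. (21) shows that a dependence of this same order remains after $X_r$ is known. Adding the dissipation or the transverse increment to $X_r$ does not change the bound.

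The same inequalities limit exact screening in a finite scaling range. Let $L=2^kr$ be large enough that $\gamma_{2^k}\ge\gamma/2$, and suppose that $M(R)=0$ at $R=2^mr\le L$. Then (19) gives $Q_{2^k}\le3\sqrt{S(a)R/L}$. With (17), for $r\ge2a$,

$$
R\ge\frac{\gamma^2L}{9S(a)S(L)}\ge\frac{(2-2^\zeta)^2}{144}\,a^\zeta L^{1-\zeta}. \tag{22}
$$

Any scale beyond which the memory vanishes must therefore diverge with $L$.

We next show that the exponent in (21) cannot be improved. Let $w=u$ be fractional Brownian motion with $S(x)=|x|^\zeta$, which has the symmetries (2), and let $L=\infty$. With $H=\zeta/2$ and $\alpha=H-\frac12$, it has the moving-average representation [15]

$$
U_x=\kappa\int\big[(y-x)_+^\alpha-y_+^\alpha\big]\,dW(y),\qquad \kappa^2=\frac{\Gamma(2H+1)\sin\pi H}{\Gamma(H+\frac12)^2},
$$

where $dW$ is white noise. Conditional means are now linear projections. The second situation above gives $\Delta(R)\to\gamma$, so $\liminf M(R)\sqrt{S(R)}\ge\gamma$ by (9).

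For the upper bound let $Z=\kappa\int_0^Ry^\alpha dW$, so that $\|Z\|=\sigma R^H$ with $\sigma^2=\kappa^2/\zeta$. Let ${\cal W}$ be the closed linear span of the noise on $[R,\infty)$, which is orthogonal to $Z$. For $s\ge R$ we have $U_s+Z\in{\cal W}$. Thus $M(R)$ is at most the norm of the projection of $F$ on the span of $U_r$, $Z$ and ${\cal W}$.

The kernels of $F$ and $U_r$ are $O(y^{\alpha-1})$ at large $y$, so their projections on ${\cal W}$ have norm $O(R^{H-1})=o(R^{-H})$. Since $\|U_R+Z\|\le R^H$, we get $\langle FZ\rangle=-\Delta(R)+o(1)$, and in the same way $\langle U_rZ\rangle=O(1)$. On the span of $Z$ and ${\cal W}$, the projection of $F$ therefore has norm $(\gamma/\sigma+o(1))R^{-H}$. That of $U_r$ has norm $\varepsilon\|U_r\|$ with $\varepsilon\to0$.

For $Y$ in this span and any number $c$, we have $\langle F(Y+cU_r)\rangle=\langle FY\rangle$ and $\|Y+cU_r\|^2\ge(1-\varepsilon^2)\|Y\|^2$. Adding $U_r$ to the span thus changes the bound by a factor $1+o(1)$, and

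$$
\gamma-o(1)\le M(R)\sqrt{S(R)}\le\gamma/\sigma+o(1). \tag{23}
$$

For $\zeta=2/3$, $1/\sigma\approx1.04$. The best universal prefactor in (21) therefore lies between $0.17$ and $1.05$.

We can now return to Yakhot's model. If the conditional PDF obeyed (5), its first moment would give $\langle U_a|U_{2a}\rangle=2^{-\zeta_1}U_{2a}$. By (13) this requires $\zeta_1=1$, that is, $B=0$. For the value $B=20$ used in [3] the coefficient is $0.78$ instead of $1/2$. Other KM coefficients cannot repair this. Every field that obeys (2) and (4) with $B=20$ has $\zeta=23/33$, and so it violates (6) by (14).

In the Burgers limit $B=0$, with the $u_{rms}$ term omitted, the conclusion of [3] is realized exactly. Let $u$ be constant between shocks placed on a uniformly shifted lattice of spacing $L$. Take the jumps to be independent, identically distributed and nonzero, with finite variance. The symmetries (2) hold. For $r<L$ the interval $[0,r]$ contains at most one shock, uniformly placed, so the increments are Markovian with

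$$
P(U,a|U',r)=\frac ar\,\delta(U-U')+\Big(1-\frac ar\Big)\delta(U). \tag{24}
$$

Both this kernel and the one-scale PDF satisfy $U\partial_aP=UP/a$, and hence (4) in this limit.

The smallness of the higher KM coefficients also survives, in a form that needs no model. The quantities measured in experiments are the finite-step coefficients $D^{(n)}_h=\langle(U_{r-h}-U_r)^n|U_r\rangle/(n!\,h)$. Homogeneity and Jensen's inequality give

$$
\langle D_h^{(2)}\rangle=\frac{S(h)}{2h},\qquad
\frac{\langle|D_h^{(n)}|\rangle}{\langle D_h^{(2)}\rangle}\le\frac{2\langle|U_h|^n\rangle}{n!\,S(h)} . \tag{25}
$$

If the absolute moments scale with $\zeta_n>\zeta_2$ for $n\ge3$, the ratio tends to zero at least as fast as $h^{\zeta_n-\zeta_2}$. A single small step then looks like a Fokker–Planck step. Its mean diffusion coefficient, however, diverges as $h^{\zeta_2-1}$, so it has no finite limit within the scaling range.

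Our results do not conflict with the measurements in [8,10]. For $\zeta=2/3$, the defect (14) at $(a,2a,3a)$ amounts to a correlation coefficient of only $0.10$ between $F$ and $U_{3a}-U_{2a}$. A test of limited power can miss an effect of this size. A measured Markov–Einstein length should be read as a detection threshold, and [10] indeed reports that the threshold varies with the power of the test.

For white noise, centered increments restore the Markov property [11]. Under scaling they do not, at least in the diffusive regime. Let $V_\rho=u(\rho)-u(-\rho)$, and consider the successive steps $d_1=V_\rho-V_{\rho+h}$ and $d_2=V_{\rho-h}-V_\rho$. The two ends of the interval contribute cross terms of order $h^2\rho^{\zeta-2}$. Up to these terms, (3) gives $\|d_i\|^2=2S(h)$ and $\langle d_1d_2\rangle=S(2h)-2S(h)$.

Let $b=\langle d_2|V_\rho\rangle$ be the drift over one step, and let $M_c=\|\langle d_2|V_\rho,V_{\rho+h}\rangle-b\|$ be the memory. As $h/\rho\to0$, orthogonality and the Cauchy–Schwarz inequality give

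$$
\|b\|^2+M_c^2\ge\frac{\langle d_1d_2\rangle^2}{\|d_1\|^2}=\big[(1-2^{\zeta-1})^2+o(1)\big]\,\|d_2\|^2 . \tag{26}
$$

In a diffusion, the drift over a small step is negligible compared with the step. Whenever this is so, the memory for $\zeta=2/3$ is asymptotically at least $0.2\,\|d_2\|$.

In summary, homogeneity and isotropy exclude an exact Markov description of the increments $U_r$ whenever $0<\zeta<1$. The defect in the Chapman–Kolmogorov equation obeys the sum rule (11). The memory obeys the bounds (20) and (21), which involve only the second-order structure function and have the optimal exponent. Eq. (5) is unaffected as an equation for the one-scale PDF, but for $B>0$ its propagator is not the conditional PDF of any homogeneous and isotropic flow.

The scaling of $S$ is an input here and is not derived from (1). The general bound concerns the joint influence of the scales above $R$, on a positive fraction of the octaves. For a single large scale we have evaluated the defect only in the three situations given above, and for centered increments we have only (26). Descriptions that condition on several intermediate scales, or on the velocity $u(0)$ itself [16], are not covered. Since $u(0)$ is the source of the memory in (15), the latter are natural candidates for a consistent closure.

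**References**

[1] A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **30**, 301 (1941); J. Fluid Mech. **13**, 82 (1962).

[2] R. Friedrich and J. Peinke, Phys. Rev. Lett. **78**, 863 (1997).

[3] J. Davoudi and M. R. Rahimi Tabar, Phys. Rev. Lett. **82**, 1680 (1999); arXiv:cond-mat/9907063.

[4] V. Yakhot, Phys. Rev. E **57**, 1737 (1998).

[5] A. M. Polyakov, Phys. Rev. E **52**, 6183 (1995).

[6] D. Nickelsen, arXiv:1702.05766; J. Friedrich and R. Grauer, arXiv:1610.04432.

[7] J. Friedrich, G. Margazoglou, L. Biferale and R. Grauer, Phys. Rev. E **98**, 023104 (2018).

[8] C. Renner, J. Peinke and R. Friedrich, J. Fluid Mech. **433**, 383 (2001); S. Lück, C. Renner, J. Peinke and R. Friedrich, Phys. Lett. A **359**, 335 (2006); R. Stresing, D. Kleinhans, R. Friedrich and J. Peinke, Phys. Rev. E **83**, 046319 (2011).

[9] C. Renner, J. Peinke and R. Friedrich, arXiv:physics/0211121; M. Siefert and J. Peinke, arXiv:physics/0409035.

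[10] Y. S. Ju, arXiv:2604.23962 (2026).

[11] M. Waechter, A. Kouzmitchev and J. Peinke, arXiv:physics/0404021.

[12] R. Benzi, L. Biferale and F. Toschi, Phys. Rev. Lett. **80**, 3244 (1998); R. Benzi et al., arXiv:chao-dyn/9811021.

[13] J. L. McCauley, G. H. Gunaratne and K. E. Bassler, arXiv:cond-mat/0609671.

[14] M. Maxwell and M. Woodroofe, Ann. Probab. **28**, 713 (2000); M. Peligrad and S. Utev, Ann. Probab. **33**, 798 (2005).

[15] B. B. Mandelbrot and J. W. Van Ness, SIAM Rev. **10**, 422 (1968). The constant $\sigma$ is the prediction error of G. Gripenberg and I. Norros, J. Appl. Probab. **33**, 400 (1996).

[16] R. Stresing and J. Peinke, New J. Phys. **12**, 103046 (2010).
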